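# A Sharp Threshold for Li-Yorke Chaotic Outputs of SICNNs on Time Scales

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study shunting inhibitory cellular neural networks (SICNNs) on arbitrary time scales, with external inputs generated by a map. If an explicit nonnegative matrix has spectral radius at most one, then two outputs form a Li-Yorke pair exactly when their inputs do. This extends the theorem of Fen and Tokmak Fen, which requires a periodic union of intervals and stronger smallness conditions. Under an explicit bound on the graininess, the spectral condition is also necessary. If the spectral radius exceeds one, there are a monotone activation with the prescribed bounds and a Li-Yorke chaotic input map for which every scrambled set of outputs is countable.

**Keywords:** Shunting inhibition; Time scales; Li-Yorke chaos; Proximality; Scrambled set; Sharp threshold

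## 1. Introduction

SICNNs were proposed by Bouzerdoum and Pinter [1] as a model of lateral inhibition. The calculus on time scales [2] treats their continuous, discrete and intermittent versions together. Chaos in the sense of Li and Yorke [3] was obtained for continuous-time SICNNs with chaotic inputs in [4], and for quasilinear equations on a time scale in [5].

Fen and Tokmak Fen [6] proved that a SICNN driven by a Li-Yorke chaotic map is Li-Yorke chaotic under six conditions, (C1)–(C6). Their time scale is a periodic union of intervals, because the proof uses the reduction to impulsive equations of Akhmet and Turan [7]. Later studies of homoclinic and Poisson stable motions [8, 9] rely on the same reduction. To our knowledge, the theorem of [6] has not been extended to general time scales, and it is not known how much smallness it needs.

Let us describe the model. We number the cells of the $m\times n$ lattice by $i=1,\dots,N$, where $N=mn$, and put $C_{ij}=0$ when cell $j$ is outside the neighborhood of cell $i$. The network is
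$$x_i^\Delta=-a_ix_i-\sum_{j}C_{ij}f(x_j)\,x_i+u_i(t),\qquad t\in\mathbb T,\tag{1.1}$$
with $a_i>0$ and $C_{ij}\ge0$. Here $\mathbb T$ is any closed subset of $\mathbb R$ that is unbounded in both directions. Switching times $t_k\in\mathbb T$, $k\in\mathbb Z$, are given with $t_{k+1}-t_k\ge\tau>0$. The input is $u(t)=\zeta_k$ on $[t_k,t_{k+1})$, where
$$\zeta_{k+1}=F(\zeta_k)\tag{1.2}$$
and $F$ is a continuous self-map of a compact set $\Lambda\subset\mathbb R^N$. The setting of [6] is $\mathbb T_0=\bigcup_k[\theta_{2k-1},\theta_{2k}]$ with $t_k=\theta_{2k-1}$.

We associate a nonnegative matrix $B$ with (1.1) and prove two results.

1. If the spectral radius satisfies $\rho(B)\le1$, then inputs and outputs have the same Li-Yorke pairs, whatever the initial data. Neither periodicity nor regressivity is needed. Conditions (C1)–(C5) of [6] imply our hypotheses, and (C6) is dropped.
2. Under a bound on the graininess, $\rho(B)\le1$ is necessary and sufficient for the network to transmit Li-Yorke chaos for all admissible activations and input maps.

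Several ingredients have precedents. Contraction conditions are standard in the study of almost periodic solutions of SICNNs [10, 11]. Our Lemma 3.1 is an echo state property [12, 13], and its critical case uses a saturation effect familiar from the epidemic threshold theorem of Lajmanovich and Yorke [14]. The failure of that property through multistability is studied in [15]. Avram [16] recently found a sharp threshold between global convergence and multistability for autonomous positive Lur'e systems, also over a class of slope-bounded responses.

An abstract example of Blanchard and Huang [17, Example 1] shows that Li-Yorke chaos need not pass from a factor to an extension. We show that this loss occurs in a SICNN with prescribed couplings, at every point above the threshold.

Section 2 states the conditions, and Section 3 treats bounded solutions. Section 4 proves the transmission of chaos, and Section 5 proves sharpness. Sections 6 and 7 contain examples and conclusions.

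## 2. Preliminaries

We write $\sigma$ for the forward jump, $\mu(t)=\sigma(t)-t$ for the graininess, and $\mu^*=\sup\mu$. We set $2/\mu=\infty$ where $\mu=0$. Time intervals are intersected with $\mathbb T$, and $\|\cdot\|$ is the maximum norm. Equations are understood in integrated form. The $\Delta$-integral is the Lebesgue integral over $\mathbb T$ plus the sum over right-scattered points with weights $\mu$ [18].

For a bounded Borel function $g$ and $s\le t$, put
$$e_g(t,s)=\exp\Big(-\int_{[s,t]}g(r)\,dr\Big)\prod_{s\le r<t}\big(1-\mu(r)g(r)\big).$$
This is the exponential usually written $e_{-g}$. The forward solution of $y^\Delta=-gy+h$ is
$$y(t)=e_g(t,s)y(s)+\int_s^te_g(t,\sigma(r))h(r)\,\Delta r,\tag{2.1}$$
even if some factors vanish. Taking $y\equiv1$ gives
$$e_g(t,s)+\int_s^te_g(t,\sigma(r))g(r)\,\Delta r=1.\tag{2.2}$$
Comparing the factors, we obtain
$$\beta\le g\le 2/\mu-\beta\quad\Longrightarrow\quad|e_g(t,s)|\le e_\beta(t,s).\tag{2.3}$$
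Also, $0\le e_g(t,s)\le e^{-c(t-s)}$ if $g\ge c>0$ and $\mu g\le1$.

Fix numbers $f_-<f_+$ and $L_f,M_F>0$. An activation is *admissible* if $f_-\le f\le f_+$ and $f$ has Lipschitz constant at most $L_f$. A map $F$ is *admissible* if $\|F\|\le M_F$ on $\Lambda$. All activations and maps below are admissible. Forward solutions of (1.1) then exist and are unique, since the right-hand side is locally Lipschitz and grows linearly.

Let $C_i=\sum_jC_{ij}$, and define
$$g_i(x)=a_i+\sum_jC_{ij}f(x_j),\qquad b_i=a_i+f_-C_i,\qquad d_i=a_i+f_+C_i.$$
Then (1.1) reads $x_i^\Delta=-g_i(x)x_i+u_i$, with $b_i\le g_i\le d_i$. Put
$$\beta_i=\min\{b_i,\,2/\mu-d_i\},\qquad E_i=e_{\beta_i},\qquad\gamma_i(t)=\int_{-\infty}^tE_i(t,\sigma(r))\,\Delta r.$$
By (2.3), $|e_g|\le E_i$ for every function $g$ with values in $[b_i,d_i]$. We use the following conditions.

**(A1)** $\Gamma_i=\sup_t\gamma_i(t)<\infty$ for all $i$.

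**(A2)** $\rho(B)\le1$, where $B_{ij}=M_FL_f\,\Gamma_i\Gamma_j\,C_{ij}$.

The sharpness result uses one more condition.

**(A3)** $b_i>0$ and $\mu^*(b_i+d_i)\le2$ for all $i$.

Under (A3) we have $\beta_i\equiv b_i$ and $\gamma_i\equiv1/b_i$. Hence (A1) holds, and
$$B_{ij}=\frac{M_FL_f\,C_{ij}}{b_ib_j}.\tag{2.4}$$
For the class $|f|\le M_f$ of [6], the bound on the graininess in (A3) is simply $\mu^*a_i\le1$.

**Lemma 2.1.** *If (A1) holds, then $b_i>0$, $\gamma_i\ge1/b_i$, $\mu^*\le\Gamma_i$, and*
$$E_i(t,s)\le b_i\Gamma_i\,e^{-(t-s)/\Gamma_i},\qquad s\le t.$$

**Proof.** We omit the index. If $b\le0$, then $E\ge1$ and $\gamma=\infty$, so $b>0$. By (2.2), $1-E(t,s)\le b\gamma(t)$. Since $\gamma(t)$ is finite, $\inf_sE(t,s)=0$, and therefore $\gamma\ge1/b$.

The equation $\gamma^\Delta=-\beta\gamma+1$ gives $\gamma^\sigma=(1-\mu\beta)\gamma+\mu\ge\mu$. By the quotient rule, $z=E(\cdot,s)/\gamma$ satisfies $z^\Delta=-z/\gamma^\sigma$. Hence $z(t)\le e^{-(t-s)/\Gamma}z(s)$, which is the required estimate. $\square$

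We now compare the conditions with those of [6]. There $|f|\le M_f$, and (C1) and (C2) yield constants $G_i$ with
$$\int_{-\infty}^t|e_{a_i}(t,\sigma(r))|\,\Delta r\le G_i.$$
In the notation of [6], these are the numbers $K_{ij}/\lambda_{ij}+p\delta K_{ij}/(1-e^{-\lambda_{ij}\psi(\omega)})$ in the proof of its Lemma 3.1. With $\bar c=\max_iG_iC_i$ and $H_0=M_F\max_iG_i/(1-M_f\bar c)$, that paper assumes $M_f\bar c<1$ and
$$(M_f+H_0L_f)\,\bar c<1.\tag{C5}$$

**Lemma 2.2.** *These assumptions imply (A1) and $\rho(B)<1$, with $f_\pm=\pm M_f$.*

**Proof.** Put $\hat a_i=\min\{a_i,2/\mu-a_i\}$. Then $e_{\hat a_i}=|e_{a_i}|$ and $\beta_i=\hat a_i-M_fC_i$. The function $y(t)=\int_s^tE_i(t,\sigma(r))\Delta r$ solves
$$y^\Delta=-\hat a_iy+1+M_fC_iy,\qquad y(s)=0.$$
By (2.1), $\sup y\le G_i(1+M_fC_i\sup y)$ on each bounded interval starting at $s$. Thus $\Gamma_i\le G_i/(1-M_f\bar c)$. Every row sum of $B$ is therefore at most $L_fH_0\bar c/(1-M_f\bar c)$, which is less than $1$ by (C5). $\square$

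## 3. Bounded solutions

Suppose that (A1) holds and $\|u\|\le M_F$. By (2.1) and (2.3), every solution satisfies
$$|x_i(t)|\le E_i(t,s)|x_i(s)|+M_F\gamma_i(t),\qquad t\ge s.\tag{3.1}$$
The next lemma says that the network forgets its past uniformly. It includes the critical case $\rho(B)=1$.

**Lemma 3.1.** *Assume (A1) and (A2). For all $R,\epsilon>0$ there is $n\in\mathbb N$ with the following property. Let $x,\tilde x$ be solutions on $[s,t]$ with inputs $u,\tilde u$ bounded by $M_F$. If*
$$\|x(s)\|,\|\tilde x(s)\|\le R,\qquad t-s\ge n,\qquad\|u-\tilde u\|\le1/n\ \text{ on }[s,t),\tag{3.2}$$
*then $\|x(t)-\tilde x(t)\|<\epsilon$.*

**Proof.** Let $D_i^n$ be the supremum of $|x_i(t)-\tilde x_i(t)|/\gamma_i(t)$ over all data satisfying (3.2). These numbers are finite and nonincreasing in $n$. We must show that their limits $D_i$ vanish.

Fix $\eta>0$. Choose $n$ so that $1/n\le\eta$ and, for all $j$, we have $D_j^n\le D_j+\eta$ and $RE_j(r,s)\le\eta$ whenever $r-s\ge n$. Take data satisfying (3.2) with $n'>n+\mu^*$ in place of $n$. Let $s_1$ be the first point of $\mathbb T$ in $[s+n,\infty)$, so that $s_1\le s+n+\mu^*$.

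Fix $i$ and put
$$y=x_i-\tilde x_i,\qquad\bar g=\tfrac12\big(g_i(x)+g_i(\tilde x)\big),\qquad q=|g_i(x)-g_i(\tilde x)|.$$
Then $y^\Delta=-\bar gy+h$, where
$$h=-\tfrac12(x_i+\tilde x_i)\big(g_i(x)-g_i(\tilde x)\big)+u_i-\tilde u_i.$$
On $[s_1,t)$ we have
$$|h|\le(M_F\Gamma_i+\eta)q+\eta,\qquad q\le Q:=L_f\sum_jC_{ij}\Gamma_j(D_j+\eta).$$

Both $g_i(x)$ and $g_i(\tilde x)$ lie in $[b_i,d_i]$, so $b_i+q/2\le\bar g\le d_i-q/2$. Consequently, $\hat\beta=\beta_i+q/2$ satisfies $\hat\beta\le\bar g\le2/\mu-\hat\beta$, and $|e_{\bar g}|\le e_{\hat\beta}\le E_i$. Define
$$\kappa=\frac{(M_F\Gamma_i+\eta)Q}{1+Q/(2b_i)}+\eta.$$
The function $q/(1+q/(2b_i))$ increases with $q$, and $\gamma_i\ge1/b_i$. Hence $|h|\le\kappa(1+q\gamma_i/2)$. On the other hand,
$$(\kappa\gamma_i)^\Delta=-\hat\beta\,\kappa\gamma_i+\kappa(1+q\gamma_i/2).$$
Applying (2.1) to $y$ and to $\kappa\gamma_i$, we get
$$|y(t)|\le E_i(t,s_1)|y(s_1)|+\kappa\gamma_i(t).$$

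The first term tends to zero uniformly as $n'\to\infty$, so $D_i\le\kappa$. Letting $\eta\to0$ gives
$$D_i\Big(1+\frac{Q_i}{2b_i}\Big)\le M_F\Gamma_iQ_i=(BD)_i,\qquad Q_i=L_f\sum_jC_{ij}\Gamma_jD_j.$$
In particular, $Q_i>0$ whenever $D_i>0$. If $D\ne0$, it follows that $BD\ge(1+\theta)D$ for some $\theta>0$. Then $\rho(B)>1$, contrary to (A2). $\square$

**Lemma 3.2.** *Assume (A1) and (A2). For each two-sided orbit $\zeta$ of (1.2), the network has exactly one solution $\varphi_\zeta$ bounded on $\mathbb T$. It attracts every solution with the same input.*

**Proof.** Let $x^{(k)}$ be the solution with $x^{(k)}(t_{-k})=0$. By (3.1) these solutions are uniformly bounded. By Lemma 3.1 they form a Cauchy sequence, uniformly on each half-line $[s,\infty)$. The limit is a bounded solution. Lemma 3.1 gives uniqueness on letting $s\to-\infty$, and attraction on letting $t\to\infty$. $\square$

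## 4. Li-Yorke chaos

A set $\mathcal S\subset\Lambda$ is *scrambled* if any two distinct points $\xi,\tilde\xi\in\mathcal S$ satisfy
$$\liminf_{k\to\infty}\|F^k(\xi)-F^k(\tilde\xi)\|=0<\limsup_{k\to\infty}\|F^k(\xi)-F^k(\tilde\xi)\|.$$
As in [6], we call $F$ *Li-Yorke chaotic* if it has points of every period and an uncountable scrambled set, no point of which is periodic or asymptotic to a periodic point.

An *output* of $\xi\in\Lambda$ is a solution on $[t_0,\infty)$ with $\zeta_k=F^k(\xi)$ and any initial value. Under (A1), outputs are bounded, and hence Lipschitz in $t$. Two outputs $x,\tilde x$ are called

- *proximal* if, for all $\epsilon>0$ and $E\in\mathbb N$, there are arbitrarily large $k$ with $\|x-\tilde x\|<\epsilon$ on $[t_k,t_{k+E}]$;
- *frequently separated* if there are $\epsilon_0,\epsilon_1>0$ and points $r_q\to\infty$ of $\mathbb T$ with $\|x-\tilde x\|>\epsilon_0$ on each $[r_q-\epsilon_1,r_q+\epsilon_1]$.

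They form a *Li-Yorke pair* if both properties hold. A set of outputs is *scrambled* if any two distinct members form such a pair.

On $\mathbb T_0$, each set $[r_q-\epsilon_1,r_q+\epsilon_1]$ contains a real interval of fixed positive length. These are therefore the notions of [6], with the customary requirement that proximality occur at arbitrarily late times. By the Lipschitz property in $t$, two outputs are frequently separated exactly when $\|x(t)-\tilde x(t)\|\not\to0$.

In the next three lemmas, $x,\tilde x$ are outputs with input sequences $\zeta,\tilde\zeta$. The first is the estimate behind [6, Lemma 4.2].

**Lemma 4.1.** *Assume (A1). There is $K>0$ such that, for all $k\ge0$,*
$$\|\zeta_k-\tilde\zeta_k\|\le K\max_{[t_k,t_{k+1}]}\|x-\tilde x\|.$$

**Proof.** Let $K_0$ be a Lipschitz constant of $x\mapsto(g_i(x)x_i)_i$ on a ball containing both outputs. Integrate the difference of the equations over $[t_k,t_{k+1})$ and divide by $t_{k+1}-t_k$. This gives the inequality with $K=2/\tau+K_0$. $\square$

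**Lemma 4.2.** *Assume (A1) and (A2). The outputs are proximal if and only if $\liminf\|\zeta_k-\tilde\zeta_k\|=0$.*

**Proof.** The "only if" part follows from Lemma 4.1. For the converse, let $R$ bound both outputs, and fix $\epsilon$ and $E$. Take $n$ from Lemma 3.1 and an integer $n_1\ge n/\tau$. Since $F$ is uniformly continuous, there are arbitrarily large $k$ with $\|\zeta_l-\tilde\zeta_l\|\le1/n$ for $k-n_1\le l\le k+E$. Apply Lemma 3.1 with $s=t_{k-n_1}$ and $t\in[t_k,t_{k+E}]$. $\square$

**Lemma 4.3.** *Assume (A1) and (A2). The outputs are frequently separated if and only if $\limsup\|\zeta_k-\tilde\zeta_k\|>0$.*

**Proof.** If $\|\zeta_k-\tilde\zeta_k\|\to0$, then Lemma 3.1, applied with large $s$, gives $\|x(t)-\tilde x(t)\|\to0$. The converse implication follows from Lemma 4.1. $\square$

Our first main result is the following.

**Theorem 4.1.** *Assume (A1) and (A2).*

*(a) Let $\mathcal S\subset\Lambda$, and choose an output $x_\xi$ of each $\xi\in\mathcal S$, with arbitrary initial data. Then $\mathcal S$ is scrambled if and only if $x_\xi,x_{\tilde\xi}$ form a Li-Yorke pair whenever $\xi\ne\tilde\xi$. The network has an uncountable scrambled set of outputs if and only if $F$ has an uncountable scrambled set.*

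*(b) Suppose also that $\mathbb T+\omega=\mathbb T$ and $t_{k+p}=t_k+\omega$, and consider periods that are multiples of $\omega$. Let $F$ be Li-Yorke chaotic with scrambled set $\mathcal S$. Then for each $p_0\in\mathbb N$ there is a solution whose least such period is $p_0\omega$. Every output of a point of $\mathcal S$ is nonperiodic and is frequently separated from every periodic output.*

**Proof.** The first statement of (a) follows from Lemmas 4.2 and 4.3. Two outputs of the same point are asymptotic, so distinct members of a scrambled set of outputs come from distinct points. This gives the second statement.

For (b), suppose that an output $x$ of $\xi$ has period $p_1\omega$. Then $x=x(\cdot+p_1\omega)$ is also an output of $F^{pp_1}(\xi)$, and Lemma 4.1 gives $F^{pp_1}(\xi)=\xi$. Thus periodic outputs come only from periodic points. The assertions about $\mathcal S$ now follow from Lemma 4.3.

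Finally, let $\zeta$ have least period $pp_0$. By uniqueness, $\varphi_\zeta(\cdot+p_0\omega)=\varphi_\zeta$. The preceding argument excludes smaller multiples of $\omega$. $\square$

When the points of $\mathcal S$ have backward orbits, as is implicit in [6], one may choose the bounded solutions $\varphi_\zeta$ as outputs. By Lemma 2.2, Theorem 4.1 therefore contains [6, Theorem 4.1].

## 5. Sharpness of the threshold

Our second main result shows that (A2) cannot be weakened when (A3) holds.

**Theorem 5.1.** *Assume (A3) and $\rho(B)>1$. There are an admissible monotone activation $f$ and an admissible, surjective, Li-Yorke chaotic map $F$ such that every scrambled set of outputs of (1.1) is countable.*

The activation will make the network store one bit. The map will bring two inputs together only after they have written opposite bits.

### 5.1. The activation

The matrix (2.4) is similar to $(M_FL_fC_{ij}/b_i^2)$. The latter has an irreducible principal submatrix, indexed by a set $J$, with spectral radius $\rho(B)$. Let $(z_j)_{j\in J}$ be its positive Perron vector. For $i,j\in J$, put
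$$h_i=\sum_{l\in J}C_{il}z_l>0,\qquad P_{ij}=C_{ij}z_j/h_i,$$
and set $z_i=h_i=0$ for $i\notin J$. The matrix $P$ is stochastic and irreducible.

We have $M_FL_fh_i>b_i^2z_i$ for $i\in J$. We can therefore choose distinct numbers $c_i\in(0,M_F/b_i)$, $1\le i\le N$, and $\theta\in(0,1)$ such that
$$(1+\theta)b_iz_i<L_fc_ih_i,\qquad i\in J.\tag{5.1}$$

For a small parameter $w>0$, define
$$\tilde b_i=b_i+w\sum_jC_{ij}\sum_{l:\,c_l>c_j}z_l,\qquad\psi(y)=\min\{1,\max\{0,(1+\theta)y\}\}.$$
For $x>0$, put
$$Y_j(x)=\frac{\tilde b_j}{wh_j}\Big(\frac{c_j}{x}-1\Big)\quad(j\in J),\qquad f(x)=f_-+w\sum_{j\in J}z_j\,\psi(Y_j(x)),$$
and let $f(x)=f(0+)$ for $x\le0$.

The function $f$ is nonincreasing, and $f=f_-+O(w)$. Its $j$th summand varies only on an interval $[c_j-O(w),c_j]$. These intervals are disjoint for small $w$. On the $j$th interval, $|f'|$ tends uniformly to $(1+\theta)b_jz_j/(c_jh_j)$ as $w\to0$. By (5.1), $f$ is admissible for small $w$.

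We use inputs $u(t)=V(\lambda(t))$, where
$$V_i(\lambda)=c_i(\tilde b_i-\lambda wh_i)$$
and $\lambda(t)$ belongs to one of the intervals
$$I_-=[-5,-4],\qquad I_0=[-\theta/4,0],\qquad I_+=[4,5].$$
The map $V$ is injective, and $\|V(\lambda)\|\le M_F$ on these intervals for small $w$.

Every solution with such an input satisfies
$$(x_i-c_i)^\Delta=-g_i(x)(x_i-c_i)+O(w),$$
with an error bound independent of $x$. By (2.3), it eventually stays in a cube $\mathcal Q=\{\|x-c\|\le K_1w\}$, where $K_1$ does not depend on $w$ or on the solution. For small $w$, on this cube,
$$g_i(x)=\tilde b_i+w\sum_{j\in J}C_{ij}z_j\psi(y_j),\qquad y_j=Y_j(x_j).\tag{5.2}$$

For $i\in J$, use $c_i\tilde b_i=x_i(\tilde b_i+wh_iy_i)$ and $(1/x_i)^\Delta=-x_i^\Delta/(x_ix_i^\sigma)$. The equation becomes
$$y_i^\Delta=\kappa_i(p_i-y_i),\qquad p_i=\sum_{j\in J}P_{ij}\psi(y_j)+\lambda\frac{c_i}{x_i},\qquad\kappa_i=\frac{c_i\tilde b_i}{x_i^\sigma}.\tag{5.3}$$

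For $i\in J$ we have $d_i>b_i$, so (A3) gives $\mu b_i\le2b_i/(b_i+d_i)<1$. Also $\kappa_i=b_i+O(w)$. Fix $w$ so small that, on $\mathcal Q$,
$$\tfrac12\le c_i/x_i\le2,\qquad0<\kappa_-\le\kappa_i\le\kappa_+,$$
and $\mu\kappa_i$ is bounded away from $1$. There is then $\nu>0$ such that $e_i:=e_{\kappa_i}$ satisfies
$$e^{-\nu(t-s)}\le e_i(t,s)\le e^{-\kappa_-(t-s)}.$$
By (2.1),
$$y_i(t)=e_i(t,s)y_i(s)+\int_s^te_i(t,\sigma(r))\kappa_i(r)p_i(r)\,\Delta r.\tag{5.4}$$
By (2.2), the weights in this formula are positive and have total mass one.

Define
$$Z_+=\{x\in\mathcal Q:\ y_j\ge1/(1+\theta)\text{ for all }j\in J\},\qquad Z_-=\{x\in\mathcal Q:\ y_j\le0\text{ for all }j\in J\}.$$
These compact sets are disjoint. By (5.2), all the functions $g_i$ are constant on each of them. Hence two solutions with the same input that stay in the same set $Z_\pm$ on $[s,t]$ satisfy
$$\|x(t)-\tilde x(t)\|\le e^{-b(t-s)}\|x(s)-\tilde x(s)\|,\qquad b=\min_ib_i.\tag{5.5}$$

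**Lemma 5.1.** *There is $T>0$ such that the following statements hold after a solution has entered $\mathcal Q$ for good.*

*(a) If $\lambda\in I_\pm$ on $[s,t)$ and $t-s\ge T$, then $x(t)\in Z_\pm$.*

*(b) While $\lambda\in I_0$, the solution cannot leave $Z_+$ or $Z_-$.*

*(c) If $\lambda$ is eventually constant, with value in $I_-\cup\{0\}\cup I_+$, then $x(t)$ converges.*

**Proof.** (a) We have $p_i\ge2$ for $\lambda\in I_+$ and $p_i\le-1$ for $\lambda\in I_-$. The variables $y_i$ are bounded on $\mathcal Q$, so the claim follows from (5.4).

(b) Suppose that $\psi(\ell)+\lambda c_i/x_i\ge\ell$ for all $i\in J$ on $[s,t)$, and that $\min_iy_i(s)\ge\ell$. Put $\delta=\max_i(\ell-y_i)^+$. Since $\psi$ is nondecreasing and $2$-Lipschitz, $p_i\ge\ell-2\delta$. Formula (5.4) gives
$$\delta(r)\le2\kappa_+\int_s^r\delta(r')\,\Delta r',\qquad r\in[s,t],$$
so $\delta=0$ by Gronwall's inequality. Thus the inequality $\min_iy_i\ge\ell$ persists. The same argument works for $\max_iy_i\le\ell$, with the inequalities reversed.

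For $Z_+$, take $\ell=1/(1+\theta)$ and use $1-\theta/2\ge\ell$. For $Z_-$, take $\ell=0$ in the reversed version.

(c) It suffices to show that each $g_i(x(t))$ has a limit $g_i^\infty$. Indeed, (2.1) and (2.3) then give $x_i(t)\to V_i(\lambda)/g_i^\infty$. For $\lambda\in I_\pm$, the limits exist by (a).

For $\lambda=0$ we use a standard consensus argument; compare [19]. Since $\psi(\ell)\ge\ell$ for $\ell\le1$, the proof of (b) shows that
$$m(t)=\min\{1,\min_iy_i(t)\}$$
is nondecreasing. Let $m_\infty$ be its limit. Fix a large $s$, and put $v_i(t)=\min\{1,y_i(t)\}-m(s)\ge0$ for $t\ge s$. Then $\psi(y_j)\ge m(s)+v_j$, and
$$v_i(t)\ge e_i(t,s)v_i(s)+\int_s^te_i(t,\sigma(r))\kappa_i(r)\sum_jP_{ij}v_j(r)\,\Delta r.$$
To see this, note that the right-hand side is at most $y_i(t)-m(s)$ by (5.4). It is also at most $1-m(s)$, being a weighted mean of numbers with that bound.

Choose $s=r_0<\dots<r_N$ in $\mathbb T$ with $1\le r_{l+1}-r_l\le1+\mu^*$, and put $e_*=e^{-\nu N(1+\mu^*)}$. Then $v_j\ge e_*v_j(s)$ on $[r_0,r_N]$. Moreover, if $v_j\ge\eta$ on $[r_l,r_N]$, then $v_i\ge e_*\kappa_-P_{ij}\eta$ on $[r_{l+1},r_N]$. Since $P$ is irreducible, there is $\eta_0>0$, independent of $s$, such that
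$$\eta_0\max_jv_j(s)\le\min_iv_i(r_N)\le m_\infty-m(s).$$
Therefore $\min\{1,y_j(s)\}\to m_\infty$ for every $j\in J$. It follows that $\psi(y_j)$ converges, and so does each $g_i$, by (5.2). $\square$

### 5.2. The input map

Let $\mathcal C\subset[1,2]$ be a translate of the middle-thirds Cantor set. List the ordered pairs of distinct basic pieces of $\mathcal C$ of level $1$, then those of level $2$, and so on. Denote the list by $(A_n,A_n')$, $n\ge1$. The diameters of these pieces tend to zero. For distinct $\alpha,\tilde\alpha\in\mathcal C$, there are infinitely many $n$ with $\alpha\in A_n$ and $\tilde\alpha\in A_n'$.

For $\alpha\in\mathcal C$, define a sequence $(v_k^\alpha)_{k\in\mathbb Z}$ as follows. Put $v_k^\alpha=-\alpha$ for $k<0$. Split the nonnegative integers into consecutive stages $n=1,2,\dots$, where stage $n$ consists of two runs of $n$ integers each. On these runs the sequence takes the following values.

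| | First run | Second run |
|---|---|---|
| $\alpha\in A_n$ | $\alpha$ | $0$ |
| $\alpha\in A_n'$ | $-\alpha$ | $0$ |
| otherwise | $-\alpha$ | $-\alpha$ |

For $q\ge1$, let $\pi^q$ be the periodic sequence with repeating block $(3+1/q,3,\dots,3)$ of length $q$. Let $\Omega$ be the closure, in the product topology, of the following one-sided sequences:

- **type I:** $(v^\alpha_{k+j})_{k\ge0}$, where $\alpha\in\mathcal C$ and $j\in\mathbb Z$;
- **type II:** the shifts of the sequences $\pi^q$.

The map $\alpha\mapsto v^\alpha$ is continuous, the run lengths tend to infinity, and $\pi^q$ tends uniformly to a constant sequence. Hence every other element of $\Omega$ changes its value at most once. We call these elements **type III**.

The space $\Omega$ is compact, metrizable and totally disconnected. The shift $S$ maps it onto itself, since $S(\Omega)$ is compact and dense in $\Omega$.

Split $\Omega$ into clopen sets $\Omega_-,\Omega_0,\Omega_+$ according to the sign of the first term. Each embeds in a Cantor set, and the Cantor set is homogeneous. There is therefore an embedding $\chi:\Omega\to\mathbb R$ with
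$$\chi(\Omega_\pm)\subset I_\pm,\qquad\chi(\Omega_0)\subset I_0,\qquad\chi(0,0,\dots)=0.$$
Set
$$W=V\circ\chi,\qquad\Lambda=W(\Omega),\qquad F=W\circ S\circ W^{-1}.$$
The map $F$ is continuous, surjective and admissible.

**Lemma 5.2.** *The map $F$ is Li-Yorke chaotic.*

**Proof.** It suffices to consider $S$. The sequence $\pi^q$ has least period $q$. Consider the uncountable set $\{(v_k^\alpha)_{k\ge0}:\alpha\in\mathcal C\}$. If $\alpha\in A_n$ and $\tilde\alpha\in A_n'$, then the two sequences differ by at least $2$ on the first run of stage $n$ and agree on the second. This happens for infinitely many $n$, so the set is scrambled.

Each $v^\alpha$ has infinitely many zero terms and infinitely many terms that are at least $1$. A periodic element of $\Omega$ is either zero or has all its terms of modulus at least $1$. Hence $v^\alpha$ is neither periodic nor asymptotic to a periodic element. $\square$

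### 5.3. Proof of Theorem 5.1

Let $\Sigma$ be a scrambled set of outputs. We classify its members by the type of their input.

*Type III.* These outputs converge by Lemma 5.1(c). Two convergent outputs cannot form a Li-Yorke pair, so $\Sigma$ contains at most one of them.

*Type II.* There are countably many such inputs. Two outputs with the same input eventually lie in $Z_+$, and they are asymptotic by (5.5). Thus $\Sigma$ contains countably many outputs of this type.

*Type I.* Fix $j$, and let $x,\tilde x$ correspond to $(v^\alpha_{k+j})_{k\ge0}$ and $(v^{\tilde\alpha}_{k+j})_{k\ge0}$. We show that they do not form a Li-Yorke pair.

Each run of stage $n$ lasts at least $n\tau$. For large $n$, Lemma 5.1(a) and (b) therefore give the following description. After an initial part of stage $n$ of length at most $T+\mu^*$, the output $x$ stays until the end of the stage in $Z_+$ if $\alpha\in A_n$, and in $Z_-$ otherwise. The same holds for $\tilde x$ and $\tilde\alpha$.

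Suppose first that $\alpha=\tilde\alpha$. During the initial part of a stage, Gronwall's inequality bounds the growth of $\|x-\tilde x\|$ by a factor independent of $n$. During the remainder, (5.5) multiplies this distance by at most $e^{-b(2n\tau-T-\mu^*)}$. Hence the outputs are asymptotic.

Now suppose that $\alpha\ne\tilde\alpha$ and that the outputs are proximal. Along some sequence $k\to\infty$, we have $\max_{[t_k,t_{k+1}]}\|x-\tilde x\|\to0$. Lemma 4.1 and the uniform continuity of $W^{-1}$ imply
$$|v^\alpha_{k+j}-v^{\tilde\alpha}_{k+j}|\to0.$$
This difference is at least $|\alpha-\tilde\alpha|$ unless both terms vanish. Thus, for large $k$ in the sequence, $k+j$ belongs to the second run of a stage $n$ with $\alpha,\tilde\alpha\in A_n\cup A_n'$.

Since the diameters of the pieces tend to zero, one of the two points lies in $A_n$ and the other in $A_n'$ once $n$ is large. Then one of $x(t_k),\tilde x(t_k)$ lies in $Z_+$ and the other in $Z_-$. This is impossible, because these sets are a positive distance apart.

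So $\Sigma$ has at most one member of type I for each $j\in\mathbb Z$. Altogether, $\Sigma$ is countable. $\square$

Theorems 4.1 and 5.1 together give the exact criterion.

**Theorem 5.2.** *Fix the time scale, switching times, decay rates and couplings, and assume (A3). The following are equivalent.*

*(i) For every admissible activation and every admissible Li-Yorke chaotic map, (1.1) has an uncountable scrambled set of outputs.*

*(ii) The matrix $\big(M_FL_fC_{ij}/(b_ib_j)\big)$ has spectral radius at most one.*

**Remark 5.1.** The construction uses positive inputs and a nonincreasing activation. Replacing $(x,u,f(\cdot))$ by $(-x,-u,f(-\,\cdot))$ gives a nondecreasing activation with negative inputs.

For bipartite couplings, one can have both a nondecreasing activation and positive inputs. Choose signs $\varepsilon_i$ with $\varepsilon_i=-\varepsilon_j$ whenever $C_{ij}>0$, and make three changes:

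1. Multiply $Y_j$ by $\varepsilon_j$.
2. In the $j$th summand of $f$, replace $\psi$ by $1-\psi$ when $\varepsilon_j=1$.
3. Put $V_i(\lambda)=c_i(\tilde b_i-\varepsilon_i\lambda wh_i)$, where $\tilde b_i=b_i+O(w)$ again collects the constant terms of $g_i$ near $c$.

Then $g_i=\tilde b_i+\varepsilon_iwh_i\sum_jP_{ij}\psi(y_j)$ on $\mathcal Q$ for $i\in J$. Equation (5.3) and the rest of the proof are unchanged.

## 6. Examples

**Example 6.1.** Consider the $3\times3$ network of [6, Section 5]. Its time scale has intervals of length $3/2$ and gaps of length $2$. Its data are $0\le f\le1/5$, $L_f=2/5$, $M_F=0.975$, and nine decay rates between $1.4$ and $2.3$. With the constants given there, the left-hand side of (C5) is about $0.78$. Thus (C5) fails when the couplings are multiplied by $1.3$.

Multiply them by $8$ instead. Then $C_i\le0.2$ and $b_i=a_i$. Across a gap, $1-\mu\beta_i=2d_i-1\le m_i:=2a_i-0.92$. Solving $\gamma_i^\Delta=-\beta_i\gamma_i+1$ over one period gives
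$$\Gamma_i\le\frac{2+m_i(1-e^{-3a_i/2})/a_i}{1-m_ie^{-3a_i/2}}<4.2$$
for each of the nine rates. The largest bound is about $4.16$, at $a_i=1.6$.

With the cells ordered by rows, the original coupling matrix maps the vector
$$(10,15,8,17,25,12,13,16,6)$$
to
$$10^{-3}(163,203,105,257,315,139,212,230,84).$$
Its spectral radius is therefore at most $0.0164$. Hence
$$\rho(B)\le0.975\cdot0.4\cdot4.2^2\cdot8\cdot0.0164<0.91.$$
By Theorem 4.1, the network with eightfold couplings is Li-Yorke chaotic under the logistic input of [6].

**Example 6.2.** On an $m\times n$ lattice, let $a_i=a$ and $0\le f\le f_+$. Couple each cell to its horizontal and vertical neighbors with strength $C_0$. Condition (A3) holds on every time scale with $\mu^*(a+2C_0f_+)\le1$. This includes $\mathbb R$, fine nonuniform grids, and nonperiodic Cantor-like sets with short gaps.

By Theorem 5.2, Li-Yorke chaos is transmitted for all admissible activations and maps if and only if
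$$2C_0M_FL_f\Big(\cos\frac{\pi}{m+1}+\cos\frac{\pi}{n+1}\Big)\le a^2.$$
By Remark 5.1, this threshold is unchanged if one allows only nondecreasing activations and positive inputs.

## 7. Conclusions

The transmission of Li-Yorke chaos by a SICNN does not depend on periodicity of the time scale. Under (A1) and the spectral condition (A2), inputs and outputs have the same Li-Yorke pairs. Under (A3), the spectral condition is exact, including the critical case. Above the threshold, one stored bit can destroy all uncountable scrambled sets, although the output still determines the input.

The necessity result has two limits. First, it concerns the whole admissible class of activations and maps, so a particular network with a particular input may remain chaotic above the threshold. Second, it is proved only under (A3). For larger gaps, such as those in Example 6.1, we have shown sufficiency only, and the exact threshold remains open.
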